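\documentclass[twoside,reqno,10pt]{amsart}
\usepackage[left=3.8cm,right=3.8cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\tv}{\tilde{v}}
\newcommand{\Gr}{\mathfrak{G}}

\title[Infinite Nudging from One Energy Estimate]{On the infinite nudging limit in continuous data assimilation: a proof by a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns two algorithms that assimilate low Fourier modes into the two-dimensional (2D) Navier-Stokes equations (NSE): direct replacement and nudging. A theorem of Carlson, Farhat, Martinez, and Victor says that nudging tends to direct replacement as the nudging parameter $\mu$ grows. The convergence holds on bounded time intervals for any number of observed modes, and for all time when that number is large. We derive both assertions from one $L^2$ energy inequality. The direct-replacement solution satisfies the nudging equation up to a residual that is independent of $\mu$ and lies in the observed modes, where the feedback absorbs it. This settles bounded intervals. The true solution is itself a direct-replacement solution, with zero residual, so the same inequality controls large times. An appendix treats incompatible initial data and shows that the sharp rate on bounded intervals is $\mu^{-1}$.
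\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} continuous data assimilation, nudging, direct replacement, Navier-Stokes equations, penalty method}

\section{Introduction}\label{sect:intro}

Data assimilation combines partial observations of a system with its equations of motion in order to estimate the part that is not observed. Two of its oldest methods come from meteorology. J. Charney, M. Halem, and R. Jastrow \cite{CHJ} suggested overwriting the observed variables of a running model with the data, while J.E. Hoke and R.A. Anthes \cite{HA} relaxed these variables toward the data by a feedback term. One expects a very strong feedback to have the same effect as overwriting. The purpose of this article is to give a short proof of this for the two-dimensional (2D) Navier-Stokes equations (NSE).

We work on the periodic box $\Omega=[0,2\pi]^2$. Let $H$ and $V$ be the spaces of periodic, mean-free, divergence-free vector fields of class $L^2$ and $H^1$, respectively. With $P$ the Leray projection, $A=-P\Delta$, and $B(a,b)=P(a\cdot\nabla)b$, the true velocity solves
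\begin{align}\label{eq:nse}
    \frac{du}{dt}+\nu Au+B(u,u)=f,\qquad u(0)=u_0,
\end{align}
where $\nu>0$ is the viscosity and $f$ is the body force. The observations are $\{P_Nu(t)\}_{t\geq0}$, where $P_N$ is the orthogonal projection onto the wavenumbers $|k|\leq N$. We put $Q_N=I-P_N$.

The \emph{direct-replacement algorithm} takes its low modes from the data and its high modes from the equation. Given $v_0$ with $P_Nv_0=P_Nu_0$, its output $v$ is defined by
\begin{align}\label{eq:sync}
    P_Nv=P_Nu,\qquad Q_N\left(\frac{dv}{dt}+\nu Av+B(v,v)-f\right)=0,\qquad v(0)=v_0.
\end{align}
E. Olson and E.S. Titi \cite{OT} proved that this problem is globally well-posed, and that $v-u$ decays as $t\to\infty$ when $N$ is large.

The \emph{nudging algorithm} with parameter $\mu>0$ has as its output the solution $\tv$ of
\begin{align}\label{eq:nudge}
    \frac{d\tv}{dt}+\nu A\tv+B(\tv,\tv)=f-\mu P_N(\tv-u),\qquad \tv(0)=\tv_0.
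\end{align}
A. Azouani, E. Olson, and E.S. Titi \cite{AOT} analyzed it for a broad class of observations, and obtained decay of $\tv-u$ for $\mu$ in a range limited by the resolution of the data. Estimates free of such an upper limit were obtained for finite element schemes in \cite{GNT,DLR}.

The passage from \eqref{eq:nudge} to \eqref{eq:sync} is due to E. Carlson, A. Farhat, V.R. Martinez, and C. Victor. The following is their main result \cite[Theorem 1.1]{CFMV}.

\begin{Thm}\label{thm:main}
Let $f\in L^\infty(0,\infty;H)$ and $u_0\in V$. Let $N>0$, and start both algorithms from the same $\tv_0=v_0\in V$, where $P_Nv_0=P_Nu_0$. Then for every $T>0$,
\begin{align}\label{eq:main:finite}
    \lim_{\mu\to\infty}\sup_{t\in[0,T]}\|\tv(t)-v(t)\|_{L^2}=0.
\end{align}
Furthermore, there is a number $N_*$, depending only on $\nu$ and $f$, such that if $N\geq N_*$, then
\begin{align}\label{eq:main:global}
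    \lim_{\mu\to\infty}\sup_{t\geq0}\|\tv(t)-v(t)\|_{L^2}=0.
\end{align}
\end{Thm}

The proof in \cite{CFMV} treats low and high modes separately. For \eqref{eq:main:finite} it uses four estimates: an $H^1$ bound for $\tv-u$, a bound for the low-mode error, an $H^1$ bound for the high-mode equation, and a local Lipschitz bound for the map from low-mode trajectories to high-mode trajectories \cite[Lemmas 3.4--3.6, Theorem 3.7]{CFMV}. For \eqref{eq:main:global} it adds a synchronization estimate for $\tv$ and the synchronization theorem of \cite{OT} for $v$. Recently, E. Carlson \cite{C} gave another proof of the limit on bounded time intervals, by means of an energy with time-dependent weights. That work concerns general systems with a globally Lipschitz nonlinearity, a hypothesis which $B$ does not satisfy.

We compare $\tv$ with $v$ directly. The equation for $v$ is the NSE with one additional force $g$, which maintains the constraint $P_Nv=P_Nu$ and takes values in $P_NH$. By the same constraint, the feedback in \eqref{eq:nudge} equals $-\mu P_Nz$, where $z=\tv-v$. In the energy balance for $z$, therefore, $g$ is paired only with $P_Nz$, and the feedback absorbs it at the cost of $\|g\|_{L^2}^2/\mu$. What remains is the usual uniqueness estimate for the 2D NSE \cite{LP}, and \eqref{eq:main:finite} follows. Next, $u$ is itself a solution of \eqref{eq:sync}, with $g=0$. The same inequality thus shows, for large $N$, that $\tv-u$ decays uniformly in $\mu$. The limit $v-u$ inherits this decay, and \eqref{eq:main:global} follows. In this way one inequality replaces the six ingredients above. No a priori bound on $\tv$ enters, and no enstrophy estimate is made.

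Several of the ideas are borrowed. The forced equation for $v$ is recorded in \cite[Proposition 2.2]{CFMV}, following \cite{OT}, although it is not used there to pass to the limit. Absorbing a Lagrange multiplier into a penalty term is the classical way to estimate the error of a penalty method; see R. Temam \cite{T} and J. Shen \cite{S}, where the constraint is incompressibility and the multiplier is the pressure. Viscosity and feedback are combined into one coercive term as in \cite{GNT,DLR}. Splitting $[0,\infty)$ into a bounded interval and a tail is taken from \cite[Corollary 3.3]{CFMV}.

Section \ref{sect:notation} fixes notation, and Section \ref{sect:limit} contains the whole proof of Theorem \ref{thm:main}. Appendix \ref{sect:layer}, which that proof does not use, covers the incompatible initial data also considered in \cite{CFMV} and finds the sharp rate on bounded intervals.

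\section{Mathematical Preliminaries}\label{sect:notation}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2$, and $\|a\|=|\nabla a|$ for the norm of $V$. For $a\in V$, Parseval's identity gives
\begin{align}\label{est:Poincare}
    |a|\leq\|a\|,\qquad N|Q_Na|\leq\|a\|.
\end{align}
Let $C_L$ be the constant in Ladyzhenskaya's inequality $\|a\|_{L^4}^2\leq C_L\|a\||a|$. By this inequality, H\"older's inequality, and integration by parts, $B:V\times V\to V'$ is continuous and
\begin{align}\label{est:B}
    (B(b,a),a)=0,\qquad |(B(a,b),a)|\leq C_L\|b\|\|a\||a|,\qquad a,b\in V.
\end{align}
The Grashof number is $\Gr=\nu^{-2}\|f\|_{L^\infty(0,\infty;H)}$.

We quote one result, namely the existence of the functions that appear in Theorem \ref{thm:main}.

\begin{Prop}[\cite{CF,OT,AOT}]\label{prop:exist}
Let $f\in L^\infty(0,\infty;H)$, $N,\mu>0$, and $u_0,v_0,\tv_0\in V$ with $P_Nv_0=P_Nu_0$. Each of \eqref{eq:nse}, \eqref{eq:sync}, \eqref{eq:nudge} has a unique solution that lies in $C([0,T];V)\cap L^2(0,T;D(A))$ and has time derivative in $L^2(0,T;H)$, for every $T>0$.
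\end{Prop}

For \eqref{eq:sync} this is \cite[Theorem 3.1]{OT}. For \eqref{eq:nudge} no relation between $\mu$ and $N$ is needed: the operator $\mu P_N$ is bounded, nonnegative, and commutes with $A$, so the construction for the NSE with force $f+\mu P_Nu$ applies unchanged. The stated regularity justifies the energy balances below, which hold for almost every $t$.

Finally, we recall the energy inequality for $u$. Pair \eqref{eq:nse} with $2u$, use $2(f,u)\leq\nu^3\Gr^2+\nu\|u\|^2$, and integrate to get
\begin{align}\label{est:energy}
    \nu\int_0^t\|u\|^2\,ds\leq|u_0|^2+\nu^3\Gr^2t.
\end{align}

\section{The Infinite Nudging Limit}\label{sect:limit}

In this section $u,v,\tv$ are the solutions given by Proposition \ref{prop:exist}, and $\mu\geq\nu N^2$. Since $P_Nv=P_Nu$, applying $P_N$ to \eqref{eq:nse} gives $P_N(\frac{dv}{dt}+\nu Av-f)=-P_NB(u,u)$. Adding this to the high-mode equation in \eqref{eq:sync}, we find
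\begin{align}\label{eq:v}
    \frac{dv}{dt}+\nu Av+B(v,v)=f+g,\qquad g:=P_N\big(B(v,v)-B(u,u)\big).
\end{align}
Neither $v$ nor $g$ depends on $\mu$. Also $g\in C([0,\infty);H)$, because $u,v\in C([0,\infty);V)$ and $P_N:V'\to H$ is bounded.

Theorem \ref{thm:main} follows from two bounds. The first is a quantitative form of \eqref{eq:main:finite}.

\begin{Thm}\label{thm:finite}
If $\tv_0=v_0$, then for every $T>0$,
\begin{align}\label{est:finite}
    \sup_{t\in[0,T]}|\tv(t)-v(t)|^2\leq\frac{K(T)}{\mu},\qquad
    K(T):=\exp\left(\frac{C_L^2}{\nu}\int_0^T\|v\|^2\,dt\right)\int_0^T|g|^2\,dt.
\end{align}
\end{Thm}

The second, a variant of \cite[Proposition 3.2]{CFMV}, controls large times.

\begin{Prop}\label{prop:tail}
Let $M=|\tv_0-u_0|\exp\big(C_L^2|u_0|^2/(2\nu^2)\big)$ and $\gamma=\frac{\nu}{2}(N^2-C_L^2\Gr^2)$. Then
\begin{align}\label{est:tail}
    |\tv(t)-u(t)|\leq Me^{-\gamma t},\qquad t\geq0.
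\end{align}
\end{Prop}

We deduce the main theorem before proving these bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The number $K(T)$ is finite and independent of $\mu$, so \eqref{est:finite} gives \eqref{eq:main:finite}. Fix any $N_*>C_L\Gr$ and let $N\geq N_*$, so that $\gamma>0$. Letting $\mu\to\infty$ in \eqref{est:tail} at fixed $t$, we obtain from \eqref{eq:main:finite} that
\begin{align}\label{est:tail:v}
    |v(t)-u(t)|\leq Me^{-\gamma t},\qquad t\geq0.
\end{align}
Hence, for every $T>0$,
\[
    \sup_{t\geq0}|\tv(t)-v(t)|\leq\sqrt{K(T)/\mu}+2Me^{-\gamma T}.
\]
Let $\mu\to\infty$ and then $T\to\infty$ to get \eqref{eq:main:global}.
\end{proof}

Both bounds come from the following inequality, in which $\tv_0$ and $v_0$ may differ.

\begin{Lem}\label{lem:key}
The difference $z=\tv-v$ satisfies
\begin{align}\label{est:key}
    \frac{d}{dt}|z|^2+\nu N^2|z|^2\leq\frac{C_L^2}{\nu}\|v\|^2|z|^2+\frac{|g|^2}{\mu}.
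\end{align}
\end{Lem}

\begin{proof}
Subtract \eqref{eq:v} from \eqref{eq:nudge}. Since $P_N(\tv-u)=P_Nz$, the result is
\begin{align}\label{eq:z}
    \frac{dz}{dt}+\nu Az+B(\tv,z)+B(z,v)+\mu P_Nz=-g.
\end{align}
Pair this with $2z$. By \eqref{est:B}, the identity $(g,z)=(g,P_Nz)$, and Young's inequality,
\begin{align*}
    \frac{d}{dt}|z|^2+2\nu\|z\|^2+2\mu|P_Nz|^2
    &\leq2C_L\|v\|\|z\||z|+2|g||P_Nz|\\
    &\leq\nu\|z\|^2+\frac{C_L^2}{\nu}\|v\|^2|z|^2+\mu|P_Nz|^2+\frac{|g|^2}{\mu}.
\end{align*}
This implies \eqref{est:key}, because \eqref{est:Poincare} and $\mu\geq\nu N^2$ give
\[
    \nu\|z\|^2+\mu|P_Nz|^2\geq\nu N^2\big(|Q_Nz|^2+|P_Nz|^2\big)=\nu N^2|z|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Drop the term $\nu N^2|z|^2$ from \eqref{est:key}, and apply Gr\"onwall's inequality with $z(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
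The function $u$ solves \eqref{eq:sync} with initial value $u_0$, so Lemma \ref{lem:key} applies with $v=u$ and $g=0$. Gr\"onwall's inequality and \eqref{est:energy} then give
\[
    |\tv(t)-u(t)|^2\leq|\tv_0-u_0|^2\exp\left(\frac{C_L^2}{\nu}\int_0^t\|u\|^2\,ds-\nu N^2t\right)\leq M^2e^{-2\gamma t}.\qedhere
\]
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{Rmk}
If $0<N<1$, then $P_N=0$ on $H$, and \eqref{eq:main:finite} amounts to uniqueness for the 2D NSE. The theorem thus contains the uniqueness theorem as a special case. Our proof of \eqref{eq:main:finite} is the standard proof of uniqueness with one more use of Young's inequality.
\end{Rmk}

\begin{Rmk}
As in \cite[Theorem 3.1]{CFMV}, the time horizon may grow with $\mu$, whatever the value of $N$. The function $K$ is continuous and nondecreasing, with $K(0)=0$. The equation $T+K(T)=\sqrt{\mu}$ therefore defines a strictly increasing, unbounded function $T(\mu)$, and \eqref{est:finite} gives $|\tv-v|^2\leq\mu^{-1/2}$ on $[0,T(\mu)]$.
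\end{Rmk}

\appendix

\section{Incompatible Initial Data: The Initial Layer and the Sharp Rate}\label{sect:layer}

We keep the setting of Section \ref{sect:limit}, and now allow the two initial values to differ in their low modes. The discrepancy persists only in an initial layer. We remove it with a corrector, as is customary for singular perturbations.

\begin{Thm}\label{thm:layer}
Suppose that $y_0:=\tv_0-v_0\in P_NH$. For every $T>0$ there is a constant $C$, independent of $\mu\geq\nu N^2$, such that
\begin{align}\label{est:layer}
    \sup_{t\in[0,T]}|\tv(t)-v(t)-e^{-\mu t}y_0|\leq\frac{C}{\mu}.
\end{align}
If $N>C_L\Gr$, then the supremum over all $t\geq0$ tends to zero as $\mu\to\infty$.
\end{Thm}

In particular, for each $t_0>0$, we have $\tv\to v$ in $H$ uniformly on $[t_0,T]$, and uniformly on $[t_0,\infty)$ if $N>C_L\Gr$. This includes the assertions on incompatible data in \cite[Theorem 3.1, Corollary 3.3]{CFMV}.

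\begin{proof}
Below, $C$ denotes constants independent of $\mu$. Define $\phi(t)\in P_NH$ by
\[
    \phi(t)=e^{-\mu t}y_0-\int_0^te^{-\mu(t-s)}g(s)\,ds,\qquad\text{so that}\qquad\frac{d\phi}{dt}+\mu\phi=-g.
\]
Since $g$ is bounded on $[0,T]$, we have
\begin{align}\label{est:phi}
    \sup_{[0,T]}|\phi-e^{-\mu t}y_0|\leq\frac{C}{\mu},\qquad
    \sup_{[0,T]}|\phi|\leq C,\qquad
    \int_0^T|\phi|\,dt\leq\frac{C}{\mu}.
\end{align}
Put $b=v+\phi$ and $\zeta=\tv-b$. Then $\zeta(0)=0$, and \eqref{eq:nudge} and \eqref{eq:v} give
\[
    \frac{d\zeta}{dt}+\nu A\zeta+B(\tv,\zeta)+B(\zeta,b)+\mu P_N\zeta=-r,
\]
where $r=\nu A\phi+B(v,\phi)+B(\phi,b)$. All norms on $P_NH$ are equivalent, so on $[0,T]$ we have $\|b\|\leq C$ and
\[
    |r|\leq\nu|A\phi|+|v|\|\nabla\phi\|_{L^\infty}+\|\phi\|_{L^\infty}\|b\|\leq C|\phi|.
\]
Pairing the equation with $2\zeta$ and treating the nonlinear terms as in Lemma \ref{lem:key}, we obtain
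\[
    \frac{d}{dt}|\zeta|^2\leq C|\zeta|^2+C|\phi||\zeta|.
\]
By Gr\"onwall's inequality and \eqref{est:phi}, the number $m=\sup_{[0,T]}|\zeta|$ satisfies $m^2\leq Cm/\mu$. Thus $m\leq C/\mu$, and the first bound in \eqref{est:phi} yields \eqref{est:layer}.

If $N>C_L\Gr$, then $0<\gamma\leq\mu$. By \eqref{est:tail} and \eqref{est:tail:v}, the expression under the supremum is at most $C'e^{-\gamma T}$ for $t\geq T$, with $C'$ independent of $\mu$ and $T$. Let $\mu\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{Rmk}
The rate $\mu^{-1}$ cannot be improved. Take $\tv_0=v_0$, apply $P_N$ to \eqref{eq:z}, and integrate in time. Integration by parts gives $|P_NB(a,b)|\leq C_N|a||b|$, and \eqref{est:finite} bounds $|\tv|$ on $[0,T]$ independently of $\mu\geq\nu N^2$. Hence
\[
    \sup_{t\in[0,T]}\left|\int_0^tg\,ds\right|\leq C\mu\sup_{t\in[0,T]}|\tv(t)-v(t)|.
\]
So the error is exactly of order $\mu^{-1}$, unless $g$ vanishes on $[0,T]$, in which case $\tv=v$ there by \eqref{est:finite}. For an example with $g\neq0$, take $f=0$, $u_0=0$, $N=1$, and
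\[
    v_0=(-\partial_2,\partial_1)\big(\cos2x_1+\cos(2x_1+x_2)\big).
\]
Then $\operatorname{curl}B(v_0,v_0)=\cos(4x_1+x_2)-\cos x_2$, so that $\operatorname{curl}g(0)=-\cos x_2$.
\end{Rmk}

\begin{thebibliography}{CFMV24}

\bibitem[AOT14]{AOT}
A. Azouani, E. Olson, and E.S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. \textbf{24} (2014), 277--304.

\bibitem[Car26]{C}
E. Carlson, \emph{A study of varying strengths of enforcing correction to data in data assimilation schemes}, preprint (2026), arXiv:2612.44010.

\bibitem[CFMV24]{CFMV}
E. Carlson, A. Farhat, V.R. Martinez, and C. Victor, \emph{On the nudging approach to continuous data assimilation in the limit of infinite error feedback gain}, arXiv:2408.02646.

\bibitem[CHJ69]{CHJ}
J. Charney, M. Halem, and R. Jastrow, \emph{Use of incomplete historical data to infer the present state of the atmosphere}, J. Atmos. Sci. \textbf{26} (1969), 1160--1163.

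\bibitem[CF88]{CF}
P. Constantin and C. Foias, \emph{Navier-Stokes Equations}, University of Chicago Press, 1988.

\bibitem[DLR24]{DLR}
A.E. Diegel, X. Li, and L.G. Rebholz, \emph{Analysis of continuous data assimilation with large (or even infinite) nudging parameters}, arXiv:2408.00396.

\bibitem[GNT20]{GNT}
B. Garc\'ia-Archilla, J. Novo, and E.S. Titi, \emph{Uniform in time error estimates for a finite element method applied to a downscaling data assimilation algorithm for the Navier-Stokes equations}, SIAM J. Numer. Anal. \textbf{58} (2020), 410--429.

\bibitem[HA76]{HA}
J.E. Hoke and R.A. Anthes, \emph{The initialization of numerical models by a dynamic-initialization technique}, Mon. Weather Rev. \textbf{104} (1976), 1551--1556.

\bibitem[LP59]{LP}
J.-L. Lions and G. Prodi, \emph{Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier-Stokes en dimension 2}, C. R. Acad. Sci. Paris \textbf{248} (1959), 3519--3521.

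\bibitem[OT03]{OT}
E. Olson and E.S. Titi, \emph{Determining modes for continuous data assimilation in 2D turbulence}, J. Stat. Phys. \textbf{113} (2003), 799--840.

\bibitem[She95]{S}
J. Shen, \emph{On error estimates of the penalty method for unsteady Navier-Stokes equations}, SIAM J. Numer. Anal. \textbf{32} (1995), 386--403.

\bibitem[Tem68]{T}
R. Temam, \emph{Une m\'ethode d'approximation de la solution des \'equations de Navier-Stokes}, Bull. Soc. Math. France \textbf{96} (1968), 115--152.

\end{thebibliography}

\end{document}
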